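\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\U}{\Upsilon}
\newcommand{\PU}{\Psi_\Upsilon}
\newcommand{\PPU}{\Psi_{2,\Upsilon}}
\newcommand{\Kl}{K_{\mathrm{loc}}}
\newcommand{\KO}{K_{\mathrm{Oll}}}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Optimal transport and the condition $CD_\Upsilon$]{Optimal transport and the curvature-dimension condition $CD_\Upsilon$ for Markov chains}
\author{Claude}
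\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the pointwise curvature-dimension condition $CD_\Upsilon(\kappa,\infty)$ of Weber and Zacher is an optimal transport condition. For Markov chains with bounded rates it is equivalent to a contraction property of the entropic (Schr\"odinger) cost along the heat flow. This is a discrete counterpart of the theorem of von Renesse and Sturm. We then characterize the chains of bounded geometry which admit a lower bound in this sense. Every such bound, however negative, implies nonnegative Ollivier curvature, and nonnegativity of a local variant of Ollivier's curvature is necessary and sufficient. Consequently, any lower bound forces polynomial volume growth, and a finitely generated group has a Cayley graph with such a bound if and only if it is virtually abelian. For Glauber dynamics we prove an exact Bochner identity whose Ricci term is Ollivier's curvature. It shows that the curvature of the Curie-Weiss model is uniformly positive in large systems above the critical temperature and equals $-\infty$ below it.
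\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{$\Gamma$-calculus and optimal transport in the diffusion setting}
A lower bound $\mathrm{Ric}\ge\kappa$ on a complete Riemannian manifold can be expressed in two quite different ways. One is the pointwise inequality $\Gamma_2\ge\kappa\Gamma$ of Bakry and \'Emery \cite{BaEm,BGL}, known as $CD(\kappa,\infty)$. The other is the contraction estimate
\[
W_2(\nu_0P_t,\nu_1P_t)\le e^{-\kappa t}\,W_2(\nu_0,\nu_1)
\]
for the heat flow in the $L^2$-Wasserstein distance. Their equivalence is due to von Renesse and Sturm \cite{vRS}. Kuwada \cite{Kuw} identified the duality behind it, and versions with a dimension parameter can be found in \cite{EKS}. These results allow one to pass freely between Bochner's formula and coupling arguments.

\subsection{Notions of curvature for Markov chains}
On a discrete space the two descriptions lead to different theories. The Bakry-\'Emery condition still makes sense. On the transport side one has Ollivier's curvature \cite{Oll,MW}, which rests on the distance $W_1$, and the entropic curvature of Erbar and Maas \cite{EM}, which rests on a dynamical substitute for $W_2$. In general these three curvatures do not even have the same sign, see \cite{KLMP}. Implications between them, such as the one in \cite{CKKLP}, need assumptions on the structure of the graph.

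Weber and Zacher \cite{WZ}, building on \cite{DKZ}, proposed to replace the function $\frac12r^2$ in the discrete $\Gamma$-calculus by $\U(r)=e^r-1-r$. For a generator
\begin{equation}\label{gen}
Lf(x)=\sum_{y\ne x}k(x,y)\big(f(y)-f(x)\big)
\end{equation}
on a countable set $X$ they put
\begin{align*}
\PU(f)(x)&=\sum_{y\neq x}k(x,y)\,\U\big(f(y)-f(x)\big),\\
B_{\U'}(f,g)(x)&=\sum_{y\neq x}k(x,y)\,\U'\big(f(y)-f(x)\big)\big(g(y)-g(x)\big),\\
\PPU(f)&=\tfrac12\big(L\PU(f)-B_{\U'}(f,Lf)\big).
\end{align*}
The condition $CD_\U(\kappa,d)$ at $x\in X$ requires
\[
\PPU(f)(x)\ge\kappa\,\PU(f)(x)+\frac1d\,\big(Lf(x)\big)^2,\qquad f\in\ell^\infty(X).
\]
If no point is mentioned, it is meant to hold everywhere. The condition tensorizes and implies $CD(\kappa,d)$. For finite reversible chains it yields the modified logarithmic Sobolev inequality if $\kappa>0$ (\cite{WZ}). On finite graphs it coincides with M\"unch's condition $CD\log$, which for $\kappa=0$ and $d<\infty$ gives the Li-Yau inequality (\cite{Mn}).

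The definition is algebraic, and its geometric content was not determined in \cite{WZ}. No implication towards a transport notion of curvature was obtained there. Some very simple chains turned out to satisfy $CD_\U(\kappa,\infty)$ for no $\kappa\in\R$, although $CD(-M,\infty)$ holds whenever the total jump rates are at most $M$. Finally, the positively curved examples in \cite{WZ} do not include an interacting spin system.

\subsection{The transport content of the $CD_\Upsilon$ condition}
The present paper addresses these three points. Our main results are as follows.
\begin{itemize}
\item \emph{A von Renesse-Sturm theorem.} Let the total jump rates be bounded and let $\cC_s$ be the entropic transport cost with time horizon $s$. Then $CD_\U(0,\infty)$ holds if and only if
\[
\cC_s(\nu_0P_t,\nu_1P_t)\le\cC_s(\nu_0,\nu_1)
\]
for all $s,t>0$ and all probability measures $\nu_0,\nu_1$. The conditions $CD_\U(\kappa,\infty)$ and $CD_\U(0,d)$ have characterizations of the same kind, without loss in the constants (Theorems \ref{thm:vRS} and \ref{thm:dim}).
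\item \emph{Existence of lower bounds.} $CD_\U(\kappa,\infty)$ with an arbitrary $\kappa\in\R$ implies nonnegative Ollivier curvature. If the total rates are at most $M$ and the positive rates at least $k_0$, then either there is no lower bound at all, or
\[
CD_\U\big(-8M\log(11M/k_0),\infty\big)
\]
holds. The second case occurs exactly when a local variant of Ollivier's curvature is nonnegative (Theorem \ref{thm:dich}). On graphs without $5$-cycles this variant is Ollivier's curvature itself. The logarithm cannot be removed.
\item \emph{A Bochner identity for Glauber dynamics.} For every positive measure on $\{-1,1\}^n$ we decompose $\PPU$ into a Hessian term, a term containing Ollivier's curvature and an explicit remainder (Theorem \ref{thm:Boch}). For the Curie-Weiss model with many spins, the optimal $\kappa$ is of order $1-\beta$ at every inverse temperature $\beta<1$ and equals $-\infty$ at every $\beta>1$ (Theorem \ref{thm:CW}).
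\end{itemize}

Thus $CD_\U(0,\infty)$ is a common strengthening of nonnegative Bakry-\'Emery curvature and nonnegative Ollivier curvature. Moreover, negative values of $\kappa$ do not describe negatively curved geometries. Under bounded geometry, every lower bound implies polynomial volume growth (Corollary \ref{cor:growth}), and the groups which admit one are exactly the virtually abelian groups (Corollary \ref{cor:groups}). The first result also shows that $CD_\U(0,\infty)$ passes from $L$ to its fractional powers (Corollary \ref{cor:sub}).

\subsection{Links to earlier work}
Contraction of the entropic cost was discovered for diffusions by Gentil, L\'eonard and Ripani \cite[Theorem 6.6]{GLR}. The shape of our inequalities, and their derivation from a commutation of two semigroups, follow \cite{GLR,Kuw}. What we add is that the argument needs no chain rule once $\Gamma$ is replaced by $\PU$, and that it can be reversed. Entropic transport on graphs, and its limit for a vanishing time horizon, have been studied by L\'eonard \cite{Leo} and Samson \cite{Sam}.

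The necessity part of Theorem \ref{thm:dich} extends \cite[Example 5.14]{WZ}, where steep test functions are used on graphs of girth at least five. For the two geometric corollaries we rely on recent theorems about nonnegative Ollivier curvature. Polynomial growth is due to Bai, Cheng and Hua \cite{BCH} and to Ding, Liu and Zhou \cite{DLZ}, who also report a proof by Brena, Hutchcroft and M\"unch. The result on groups is due to Brena, Hutchcroft and M\"unch \cite{BHM} and Brena and Bru\`e \cite{BrBr}.

For the Curie-Weiss model, entropic curvature bounds and convex entropy decay were obtained for sufficiently small $\beta$ in \cite{EHMT,Con,Ped}. The full range $\beta<1$ was reached for the limiting mean-field equation in \cite{Kra,EFS}. Weighted Bakry-\'Emery conditions under assumptions of Dobrushin type are established in \cite{CCZ}. A uniform logarithmic Sobolev inequality for $\beta<1$ is known, see e.g.\ \cite{BaBo}; our contribution is the pointwise inequality for $\PPU$.

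Two natural questions are not settled here. We do not decide whether $CD_\U(\kappa,\infty)$ implies the corresponding bound in the sense of \cite{EM}. Nor do we prove volume doubling under a negative bound. For $\kappa=0$, doubling on bounded-degree graphs follows from \cite{GHH}.

Section \ref{sec:setting} fixes the setting. Sections \ref{sec:cost}, \ref{sec:exist} and \ref{sec:glauber} treat the three results in turn, and Section \ref{sec:ex} contains examples. Some inequalities for functions of one or two real variables are proved in the appendix.

\section{Setting and basic identities}\label{sec:setting}

Let $X$ be a countable set with at least two elements and let $L$ be given by \eqref{gen} with rates $k(x,y)\ge0$. We assume that $k(x,y)>0$ if and only if $k(y,x)>0$, and write $x\sim y$ in this case. The resulting graph is supposed to be connected. Its combinatorial distance is $\dist$, and $B_r(x)$ denotes the closed ball. As in \cite{WZ} we require
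\begin{equation}\label{M12}
M_1(x):=\sum_{y\sim x}k(x,y)<\infty,\qquad \sum_{y\sim x}k(x,y)M_1(y)<\infty,\qquad x\in X.
\end{equation}
Detailed balance will not be needed.

The definitions give at once, for $f\in\ell^\infty(X)$,
\begin{equation}\label{HC}
e^{-f}L(e^f)=Lf+\PU(f)
\end{equation}
and, with $t_y=f(y)-f(x)$,
\begin{equation}\label{Psi2}
2\PPU(f)(x)=\sum_{y\sim x}k(x,y)\Big[\PU(f)(y)-\U'(t_y)\big(Lf(y)-Lf(x)\big)\Big]-M_1(x)\PU(f)(x).
\end{equation}
We will also use the function
\[
\omega(t)=t\,\U'(t)-\U(t)=te^t-e^t+1\ge0 .
\]

For the rest of this section and in Section \ref{sec:cost} we suppose that
\begin{equation}\label{bounded}
\sup_{x\in X}M_1(x)<\infty .
\end{equation}
Then $L$ is a bounded operator on the Banach algebra $\ell^\infty(X)$, and $P_t=e^{tL}$ is a Markov semigroup. Its transition probabilities $p_t(x,y)$ are positive for $t>0$. All time derivatives below exist in $\ell^\infty(X)$. The map $f\mapsto\PU(f)$ is smooth and pointwise convex, with derivative $B_{\U'}(f,\cdot)$ at $f$. By \eqref{HC}, the nonlinear semigroup
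\[
Q_sf=\log P_s(e^f)
\]
solves
\begin{equation}\label{HJ}
\partial_sQ_sf=LQ_sf+\PU(Q_sf).
\end{equation}

The next lemma is the usual semigroup reformulation of a CD condition. Part (i) is contained in \cite[Remark 2.10]{WZ}.

\begin{lemma}\label{lem:grad}
Let $\kappa\in\R$ and $d\in(0,\infty)$.
\begin{itemize}
\item[(i)] $CD_\U(\kappa,\infty)$ holds if and only if $e^{2\kappa t}\PU(P_tf)\le P_t\PU(f)$ for all $t>0$ and $f\in\ell^\infty(X)$.
\item[(ii)] $CD_\U(0,d)$ holds if and only if $\PU(P_tf)+\frac{2t}{d}(LP_tf)^2\le P_t\PU(f)$ for all $t>0$ and $f\in\ell^\infty(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\varphi(r)=P_r\PU(P_{t-r}f)$ satisfies $\varphi'(r)=2P_r\PPU(P_{t-r}f)$. Under $CD_\U(\kappa,\infty)$ we get $\varphi'\ge2\kappa\varphi$. Under $CD_\U(0,d)$, Jensen's inequality gives $\varphi'\ge\frac2d(LP_tf)^2$. In both cases we integrate over $[0,t]$. Conversely, both gradient bounds are equalities at $t=0$, and comparing derivatives there yields the CD conditions.
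\end{proof}

\section{Contraction of the entropic cost}\label{sec:cost}

For a probability measure $\nu$ on $X$ we write $\nu(f)=\sum_x\nu(x)f(x)$ and define $\nu P_t$ by $(\nu P_t)(f)=\nu(P_tf)$.

\begin{defi}
Let $s>0$. The entropic cost between probability measures $\nu_0$ and $\nu_1$ on $X$ is
\[
\cC_s(\nu_0,\nu_1)=\inf_\gamma\sum_{x,y\in X}\gamma(x,y)\log\frac{\gamma(x,y)}{\nu_0(x)p_s(x,y)}\in[0,\infty],
\]
where $\gamma$ runs through the couplings of $\nu_0$ and $\nu_1$.
\end{defi}

This is the least relative entropy needed to steer the chain from $\nu_0$ to $\nu_1$ in time $s$. Its dual formulation is well known, cf.\ \cite[Theorem 4.1]{GLR}. On a countable set the proof is short.

\begin{lemma}\label{lem:dual}
For probability measures $\nu_0,\nu_1$ and $f\in\ell^\infty(X)$,
\begin{align}
\nu_0(Q_sf)&=\sup_{\nu}\big\{\nu(f)-\cC_s(\nu_0,\nu)\big\},\label{dual1}\\
\cC_s(\nu_0,\nu_1)&=\sup_{g\in\ell^\infty(X)}\big\{\nu_1(g)-\nu_0(Q_sg)\big\},\label{dual2}
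\end{align}
where the first supremum is taken over all probability measures.
\end{lemma}

\begin{proof}
Write a probability measure on $X\times X$ with first marginal $\nu_0$ as $\nu_0(x)\gamma_x(y)$. The right-hand side of \eqref{dual1} is the supremum of
\[
\sum_x\nu_0(x)\Big(\gamma_x(f)-\sum_y\gamma_x(y)\log\frac{\gamma_x(y)}{p_s(x,y)}\Big).
\]
By Jensen's inequality the bracket is at most $Q_sf(x)$, with equality if $\gamma_x$ is proportional to $e^fp_s(x,\cdot)$. This proves \eqref{dual1}.

Extend $\cC_s(\nu_0,\cdot)$ by $+\infty$ to $\ell^1(X)$. This function is convex and vanishes at $\nu_0P_s$. It is also lower semicontinuous, because couplings with convergent marginals form a tight family and the relative entropy is lower semicontinuous. Hence \eqref{dual2} follows from \eqref{dual1} and the Fenchel-Moreau theorem.
\end{proof}

\begin{lemma}\label{lem:kuw}
Let $a,b,s,\sigma>0$ and $c\ge0$. Then $Q_\sigma P_af\le P_bQ_sf+c$ holds for all $f\in\ell^\infty(X)$ if and only if
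\[
\cC_s(\nu_0P_b,\nu_1P_a)\le\cC_\sigma(\nu_0,\nu_1)+c
\]
holds for all probability measures $\nu_0,\nu_1$.
\end{lemma}

\begin{proof}
The first inequality and \eqref{dual2} give
\[
(\nu_1P_a)(f)-(\nu_0P_b)(Q_sf)\le\nu_1(P_af)-\nu_0(Q_\sigma P_af)+c\le\cC_\sigma(\nu_0,\nu_1)+c .
\]
Taking the supremum over $f$ we obtain the second one. Conversely, the second inequality and \eqref{dual1} give
\[
\nu_1(P_af)-\cC_\sigma(\delta_x,\nu_1)\le(\nu_1P_a)(f)-\cC_s(\delta_xP_b,\nu_1P_a)+c\le P_bQ_sf(x)+c .
\]
The supremum of the left-hand side over $\nu_1$ is $Q_\sigma P_af(x)$.
\end{proof}

The curvature constant enters through the strictly increasing function
\[
\theta_\kappa(t)=\int_0^te^{-2\kappa r}\,dr .
\]
We call a triple $(a,s,T)$ of positive numbers \emph{$\kappa$-admissible} if $\theta_\kappa(a)+\theta_\kappa(s)=\theta_\kappa(T)$. Then $T>\max\{a,s\}$. For $\kappa=0$ the relation says that $T=a+s$.

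\begin{theorem}\label{thm:vRS}
Assume \eqref{bounded} and let $\kappa\in\R$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $L$ satisfies $CD_\U(\kappa,\infty)$.
\item[(ii)] For all $\kappa$-admissible $(a,s,T)$ and all $f\in\ell^\infty(X)$,
\[
Q_{T-a}P_af\le P_{T-s}Q_sf .
\]
\item[(iii)] For all $\kappa$-admissible $(a,s,T)$ and all probability measures $\nu_0,\nu_1$,
\[
\cC_s(\nu_0P_{T-s},\nu_1P_a)\le\cC_{T-a}(\nu_0,\nu_1).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Statements (ii) and (iii) are equivalent by Lemma \ref{lem:kuw}. For fixed $a>0$ define $\tau(r)$ by $\theta_\kappa(\tau(r))=\theta_\kappa(a)+\theta_\kappa(r)$. This is possible for all small $r\ge0$, and for all $r\in[0,s]$ if $(a,s,T)$ is admissible. We have
\[
\tau(0)=a,\qquad \tau(r)>r,\qquad\tau'(r)=e^{2\kappa(\tau(r)-r)} .
\]

Assume (i), let $(a,s,T)$ be admissible and put $u(r)=P_{\tau(r)-r}Q_rf$. By \eqref{HJ}, Lemma \ref{lem:grad}(i) and \eqref{HC},
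\[
u'=\tau'Lu+P_{\tau-r}\PU(Q_rf)\ge\tau'\big(Lu+\PU(u)\big)=\tau'e^{-u}L(e^u).
\]
Consequently
\[
\frac{d}{dr}P_{T-\tau(r)}\big(e^{u(r)}\big)=P_{T-\tau(r)}\big(e^uu'-\tau'L(e^u)\big)\ge0 .
\]
The differentiated expression equals $\exp(Q_{T-a}P_af)$ at $r=0$ and $\exp(P_{T-s}Q_sf)$ at $r=s$. This proves (ii).

Now assume (ii) and apply it with $T=\tau(s)$ for small $s$. Both sides equal $P_af$ at $s=0$. Comparing their derivatives there gives
\[
e^{2\kappa a}\big(LP_af+\PU(P_af)\big)\le e^{2\kappa a}LP_af+P_a\PU(f).
\]
Since $a>0$ is arbitrary, (i) follows from Lemma \ref{lem:grad}(i).
\end{proof}

The dimension becomes visible when the two measures evolve for different times.

\begin{theorem}\label{thm:dim}
Assume \eqref{bounded} and let $d\in(0,\infty)$. Then $L$ satisfies $CD_\U(0,d)$ if and only if
\begin{equation}\label{dimcontr}
\cC_s(\nu_0P_b,\nu_1P_a)\le\cC_s(\nu_0,\nu_1)+\frac{d}{2s}\big(\sqrt b-\sqrt a\,\big)^2
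\end{equation}
for all $a,b,s>0$ and all probability measures $\nu_0,\nu_1$.
\end{theorem}

\begin{proof}
For $a>0$, $c\in\R$ and $f\in\ell^\infty(X)$ set
\[
\rho(r)=\sqrt a+cr,\qquad u(r)=P_{\rho(r)^2}Q_rf+\tfrac12dc^2r .
\]
By Lemma \ref{lem:kuw}, \eqref{dimcontr} amounts to $Q_sP_af\le u(s)$ for all such $a,c,f$ and all $s>0$ with $\rho(s)>0$. From \eqref{HJ},
\begin{equation}\label{uprime}
u'=Lu+P_{\rho^2}\PU(Q_rf)+2c\rho\,Lu+\tfrac12dc^2 .
\end{equation}
If $CD_\U(0,d)$ holds, Lemma \ref{lem:grad}(ii) shows that
\[
u'\ge Lu+\PU(u)+\frac2d\Big(\rho\,Lu+\frac{dc}{2}\Big)^2\ge e^{-u}L(e^u).
\]
Hence $P_{s-r}(e^{u(r)})$ is nondecreasing in $r\in[0,s]$, which gives $Q_sP_af\le u(s)$.

Conversely, differentiating $Q_sP_af\le u(s)$ at $s=0$ and using \eqref{uprime} we find
\[
\PU(P_af)\le P_a\PU(f)+2c\sqrt a\,LP_af+\tfrac12dc^2 .
\]
At a given point $x$ we choose $c=-2\sqrt a\,LP_af(x)/d$ and obtain the bound in Lemma \ref{lem:grad}(ii).
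\end{proof}

Together with the results of \cite{WZ,Mn} recalled in the introduction, the two theorems show that on finite graphs the modified logarithmic Sobolev inequality and the Li-Yau inequality follow from contraction properties of one and the same transport cost. They also give a permanence property which is not apparent from the definition of $\PPU$.

\begin{corollary}\label{cor:sub}
Assume \eqref{bounded} and $CD_\U(0,\infty)$. Let $m\neq0$ be a Borel measure on $(0,\infty)$ with $\int\min\{1,s\}\,m(ds)<\infty$. Then the subordinate generator $L^m=\int(P_s-I)\,m(ds)$ satisfies $CD_\U(0,\infty)$. In particular, so does $-(-L)^\alpha$ for every $\alpha\in(0,1)$.
\end{corollary}

\begin{proof}
The rates of $L^m$ are $\int p_s(x,y)\,m(ds)$, $x\ne y$. They satisfy \eqref{bounded} since $1-p_s(x,x)\le\min\{1,sM_1(x)\}$. Marking the associated operators by an upper index $m$, we have
\[
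\PU^m(f)=\int\big(e^{Q_sf-f}-1-P_sf+f\big)\,m(ds).
\]
Theorem \ref{thm:vRS}(ii) and Jensen's inequality give
\[
e^{Q_sP_tf-P_tf}\le e^{P_t(Q_sf-f)}\le P_t\big(e^{Q_sf-f}\big),
\]
and thus $\PU^m(P_tf)\le P_t\PU^m(f)$. By convexity of $\PU^m$,
\[
B^m_{\U'}(f,P_tf-f)\le\PU^m(P_tf)-\PU^m(f)\le(P_t-I)\PU^m(f).
\]
Integration with respect to $m(dt)$ yields $\PPU^m(f)\ge0$. Fractional powers correspond to multiples of $s^{-1-\alpha}ds$.
\end{proof}

\begin{remark}\label{rem:zero}
On a manifold, $\cC_s$ behaves like $W_2^2/(4s)$ as $s\to0$. The ratio $(T-a)/s\to e^{2\kappa a}$ in Theorem \ref{thm:vRS}(iii) then produces the contraction rate of von Renesse and Sturm. On a finite graph, $p_s(x,y)$ is comparable to $s^{\dist(x,y)}$ for small $s$, so that
\[
\cC_s=W_1\log(1/s)+O(1)
\]
uniformly in the measures, cf.\ \cite{Leo}. A constant factor in $s$ now has no effect on the leading term. The limit of (iii) is therefore $W_1(\nu_0P_a,\nu_1P_a)\le W_1(\nu_0,\nu_1)$, whatever the value of $\kappa$. The next section gives a pointwise form of this observation and its converse.
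\end{remark}

\section{Existence of lower curvature bounds}\label{sec:exist}

We drop the assumption \eqref{bounded}. In the formulation of M\"unch and Wojciechowski \cite{MW}, Ollivier's curvature of an edge $x\sim y$ is
\[
\KO(x,y)=\inf\big\{Lg(x)-Lg(y):\ g\in\ell^\infty(X)\text{ is $1$-Lipschitz},\ g(y)-g(x)=1\big\}.
\]
The quantity $\PPU(f)(x)$ only involves jumps that start in $B_1(x)$. We therefore impose the Lipschitz condition on these jumps alone.

\begin{defi}
Let $\cF_x$ be the set of all $g\in\ell^\infty(X)$ such that $g(w)-g(v)\le1$ whenever $v\in B_1(x)$ and $w\sim v$. The local Ollivier curvature from $x$ to $y\sim x$ is
\[
\Kl(x,y)=\inf\big\{Lg(x)-Lg(y):\ g\in\cF_x,\ g(y)-g(x)=1\big\}.
\]
\end{defi}

On a locally finite graph this is the value of a finite linear program. Note that every $g\in\cF_x$ is $1$-Lipschitz on $B_1(x)$, because two distinct points of $B_1(x)$ are either adjacent or joined by a shortest path through $x$.

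\begin{proposition}\label{prop:compare}
We have $\Kl(x,y)\le\KO(x,y)$, with equality if the edge $x\sim y$ lies in no cycle of length five.
\end{proposition}

\begin{proof}
The inequality holds since $\cF_x$ contains all bounded $1$-Lipschitz functions. For the second claim let $g\in\cF_x$ with $g(x)=0$ and $g(y)=1$. The function
\[
\tilde g(z)=\min\Big\{2,\ \inf_{v\in B_1(x)}\big(g(v)+\dist(v,z)\big)\Big\}
\]
is bounded and $1$-Lipschitz, and it agrees with $g$ on $B_1(x)$. It suffices to show that $g(z)\le\tilde g(z)$ for $z\sim y$, $z\notin B_1(x)$, since then $L\tilde g(x)-L\tilde g(y)\le Lg(x)-Lg(y)$.

Let $v\in B_1(x)$. We have $g(z)\le2$ and $g(v)\ge-1$. So $g(z)\le g(v)+\dist(v,z)$ is clear if $v=x$ or $\dist(v,z)\ne2$. In the remaining case choose $w$ with $v\sim w\sim z$. If $w\notin B_1(x)$, then $x,v,w,z,y$ would be a $5$-cycle. Hence $w\in B_1(x)$, and $g(z)\le g(w)+1\le g(v)+2$.
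\end{proof}

The following lemma extends the curvature inequality to functions whose slope along the given edge is not maximal.

\begin{lemma}\label{lem:defect}
Let $\Kl(x,y)\ge0$, $\Lambda>0$ and $f/\Lambda\in\cF_x$. Then
\[
Lf(y)-Lf(x)\le\big(M_1(x)+M_1(y)\big)\big(\Lambda-f(y)+f(x)\big).
\]
\end{lemma}

\begin{proof}
We may assume $\Lambda=1$ and $f(x)=0$. Put $t=f(y)\le1$. Define $g(v)=\max\{f(v),1-\dist(v,y)\}$ for $v\in B_1(x)$ and $g=f$ elsewhere. If $v\in B_1(x)$ and $w\sim v$, then both $f(w)$ and $1-\dist(w,y)$ are at most $g(v)+1$. So $g\in\cF_x$, and moreover $g(x)=0$ and $g(y)=1$. Since $t\le f(v)+\dist(v,y)$ on $B_1(x)$, we have $f\le g\le f+1-t$ on $X$. It follows that
\[
Lf(y)\le Lg(y)+M_1(y)(1-t),\qquad Lf(x)\ge Lg(x)-M_1(x)(1-t).
\]
As $Lg(y)\le Lg(x)$ by assumption, the proof is complete.
\end{proof}

We say that $L$ has \emph{bounded geometry} if there are $M,k_0>0$ such that
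\begin{equation}\label{BG}
M_1(x)\le M\quad\text{and}\quad k(x,y)\ge k_0\qquad\text{for all }x\sim y .
\end{equation}
For the Laplacian of an unweighted graph of maximal degree $D$ one can take $M=D$ and $k_0=1$.

\begin{theorem}\label{thm:dich}
Let $x\in X$.
\begin{itemize}
\item[(i)] If $CD_\U(\kappa,\infty)$ holds at $x$ for some $\kappa\in\R$, then $\KO(x,y)\ge\Kl(x,y)\ge0$ for all $y\sim x$.
\item[(ii)] If \eqref{BG} holds and $\Kl(x,y)\ge0$ for all $y\sim x$, then $CD_\U(\kappa,\infty)$ holds at $x$ with $\kappa=-8M\log(11M/k_0)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $y\sim x$ and $g\in\cF_x$ with $g(y)-g(x)=1$. For $\varepsilon\in(0,1)$ put $h=(1-\varepsilon)g+\varepsilon\mathbf 1_{\{y\}}$. Then $h\in\cF_x$ and $h(y)-h(x)=1$, while $h(y')-h(x)\le1-\varepsilon$ for all other neighbours $y'$ of $x$. For $\lambda>0$, $v\in B_1(x)$ and such $y'$ we have
\begin{gather*}
0\le\PU(\lambda h)(v)\le M_1(v)\big(e^\lambda+2\lambda|h|_\infty\big),\qquad|Lh(v)|\le2M_1(v)|h|_\infty,\\
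\big|\U'\big(\lambda(h(y')-h(x))\big)\big|\le e^{(1-\varepsilon)\lambda}.
\end{gather*}
Inserting these bounds in \eqref{Psi2} and using \eqref{M12}, we obtain as $\lambda\to\infty$
\[
2\PPU(\lambda h)(x)=\lambda e^\lambda\,k(x,y)\big(Lh(x)-Lh(y)\big)+O(e^\lambda),\qquad\PU(\lambda h)(x)=O(e^\lambda).
\]
Therefore $CD_\U(\kappa,\infty)$ at $x$ forces $Lh(x)\ge Lh(y)$. Letting $\varepsilon\to0$ we get $Lg(x)\ge Lg(y)$, and so $\Kl(x,y)\ge0$.

(ii) Let $f\in\ell^\infty(X)$. We abbreviate $t_y=f(y)-f(x)$, $\psi=\PU(f)(x)$ and
\[
S_y=\sum_{z\sim y}k(y,z)\,\U\big((f(z)-f(y))^+\big),\qquad S=\sum_{y\sim x}k(x,y)S_y .
\]
Split the neighbours of $x$ into $N_0=\{y\sim x:t_y\le1\}$ and $N_1=\{y\sim x:t_y>1\}$.

\emph{Step 1: the neighbours in $N_0$.} For $y\in N_0$, Lemma \ref{lem:A1}(iii) gives
\[
\PU(f)(y)-\U'(t_y)Lf(y)\ge\tfrac12S_y-6M\,\U(t_y).
\]
Let $A=\sum_{y\in N_0}k(x,y)\U'(t_y)$. By Lemma \ref{lem:A1}(i), (ii) and the Cauchy-Schwarz inequality,
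\[
|A|\le\min\big\{2M,\sqrt{6M\psi}\big\},\qquad|Lf(x)|\le\psi+\sqrt{6M\psi},
\]
whence $|A\,Lf(x)|\le8M\psi$. For $y\in N_1$ we simply use $\PU(f)(y)\ge\frac12S_y$. Then \eqref{Psi2} yields
\begin{equation}\label{step1}
2\PPU(f)(x)\ge\tfrac12S-15M\psi-E,\qquad E:=\sum_{y\in N_1}k(x,y)\,\U'(t_y)\big(Lf(y)-Lf(x)\big).
\end{equation}

\emph{Step 2: the neighbours in $N_1$.} We claim that
\begin{equation}\label{step2}
E\le\tfrac12S+\tfrac12M\psi+16M\log(4M/k_0)\,\psi .
\end{equation}
This is trivial if $N_1$ is empty. Otherwise
\[
\Lambda:=\max\big\{f(w)-f(v):\ v\in B_1(x),\ w\sim v\big\}>1 ,
\]
the maximum being taken over a finite set by \eqref{BG}. Since $0\le\U'(t_y)\le e^{t_y}$ on $N_1$, Lemma \ref{lem:defect} shows that
\[
E\le2M\sum_{y\in N_1}k(x,y)\,e^{t_y}(\Lambda-t_y).
\]
Let $\eta=(k_0/4M)^2<1$. The inequality $r\le e^r$ with $r=\Lambda-t_y+\log\eta$, followed by Lemma \ref{lem:A1}(iv), gives
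\[
e^{t_y}(\Lambda-t_y)\le\eta e^\Lambda+e^{t_y}\log(1/\eta)\le4\eta\,\U(\Lambda)+4\log(1/\eta)\,\U(t_y).
\]
Hence $E\le\frac12k_0^2\,\U(\Lambda)+16M\log(4M/k_0)\psi$. If $\Lambda$ is attained with $v=x$, then $k_0^2\,\U(\Lambda)\le k_0\psi\le M\psi$. If it is attained with $v\sim x$, then $k_0^2\,\U(\Lambda)\le S$. This proves \eqref{step2}.

Combining \eqref{step1} and \eqref{step2} we arrive at
\[
2\PPU(f)(x)\ge-16M\big(1+\log(4M/k_0)\big)\psi ,
\]
and the assertion follows from $4e<11$.
\end{proof}

In view of Proposition \ref{prop:compare}, a chain of bounded geometry on a graph without $5$-cycles has nonnegative Ollivier curvature if and only if it satisfies $CD_\U(\kappa,\infty)$ for some $\kappa\in\R$.

We turn to the large-scale geometry. For a Markov kernel $P$ on $X$ whose off-diagonal support is the edge set, write $\hat P=\frac12(I+P)$ and consider the condition
\begin{equation}\label{lazy}
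W_1\big(\hat P(x,\cdot),\hat P(y,\cdot)\big)\le1\qquad\text{for all }x\sim y .
\end{equation}
We use the following two results.
\begin{itemize}
\item[(a)] \cite[Theorem 2.1]{DLZ}: If $|X|>2$, \eqref{lazy} holds and $p=\inf_{x\sim y}P(x,y)>0$, then $|B_r(x)|\le(1+r)^{\lfloor2/p\rfloor-2}$ for all $x\in X$ and $r\ge0$.
\item[(b)] \cite[Corollary 1.6]{BHM}, based on \cite{BrBr}: If the simple random walk on some Cayley graph of a finitely generated group satisfies \eqref{lazy}, then the group is virtually abelian.
\end{itemize}

\begin{corollary}\label{cor:growth}
Assume \eqref{BG} and suppose that at every $x\in X$ the condition $CD_\U(\kappa_x,\infty)$ holds for some $\kappa_x\in\R$. Then $P=I+L/M$ satisfies \eqref{lazy}, and
\[
|B_r(x)|\le(1+r)^{2M/k_0},\qquad x\in X,\ r\ge0 .
\]
\end{corollary}

\begin{proof}
Let $g$ be bounded and $1$-Lipschitz, $x\sim y$ and $t=g(y)-g(x)$. By Theorem \ref{thm:dich}(i) and Lemma \ref{lem:defect},
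\[
\hat Pg(y)-\hat Pg(x)=t+\frac{Lg(y)-Lg(x)}{2M}\le t+(1-t)=1 .
\]
Kantorovich duality gives \eqref{lazy}. Now apply (a) with $p\ge k_0/M$. The case $|X|=2$ is trivial.
\end{proof}

\begin{corollary}\label{cor:groups}
An infinite, finitely generated group $G$ has a locally finite Cayley graph whose Laplacian satisfies $CD_\U(\kappa,\infty)$ for some $\kappa\in\R$ if and only if $G$ is virtually abelian.
\end{corollary}

\begin{proof}
Necessity follows from Corollary \ref{cor:growth} and (b). The converse is known for $\KO$ from \cite{BrBr}, but we need it for $\Kl$.

Let $A$ be a normal abelian subgroup of finite index. Choose a symmetric set $T\subset G\setminus A$ which meets every coset other than $A$ in exactly two points. For a coset that equals its inverse, take two involutions or an element of order different from two together with its inverse. Elements of $A$ have finite conjugacy classes in $G$, and $A$ is finitely generated. So there is a finite, symmetric, conjugation invariant set $S_A\subset A\setminus\{e\}$ which generates $A$ and contains every nontrivial element of $A$ that is a product of at most three elements of $T$. Consider the Cayley graph with edges $x\sim xs$, $s\in S=S_A\cup T$.

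By left invariance and Theorem \ref{thm:dich}(ii) it is enough to show that $\Kl(e,s)\ge0$ for $s\in S$. We list the neighbours of $e$ and those of $s$, possibly add copies of $e$ to the first list and of $s$ to the second, and match the two lists into pairs $(v,w)$ with $\dist(v,w)\le1$. Given such a matching, every $g\in\cF_e$ with $g(s)-g(e)=1$ satisfies
\[
Lg(s)-Lg(e)=\sum_{(v,w)}\big(g(w)-g(v)-1\big)\le0 .
\]
If $s\in S_A$, match $r\in S$ with $sr=r(r^{-1}sr)$. If $s\in T$, match $r\in S_A$ with $rs=s(s^{-1}rs)$. The remaining neighbours form the sets $T$ and $sT$. After adding two copies of $e$ to $T$ and two copies of $s$ to $sT$, both lists have two entries in each coset, and we match within cosets. For such a pair, $v^{-1}w$ lies in $A$ and is a product of at most three elements of $T$. Hence $\dist(v,w)\le1$.
\end{proof}

A nontrivial finite group has a complete Cayley graph, which is positively curved by \cite[Example 5.4]{WZ}.

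\section{A Bochner identity for Glauber dynamics}\label{sec:glauber}

The constant in Theorem \ref{thm:dich}(ii) deteriorates with the degree. For spin systems, the relation between $\PPU$ and Ollivier's curvature can be made exact, which leads to dimension-free bounds.

Let $\pi$ be a strictly positive probability measure on $X=\{-1,1\}^n$. We write $x^i$ for the configuration obtained from $x$ by flipping the $i$-th spin, and $x^{ij}=(x^i)^j$. As in \cite{EHMT,Con} we consider the Glauber dynamics
\[
Lf(x)=\sum_{i=1}^nc_i(x)\big(f(x^i)-f(x)\big),\qquad c_i(x)=\sqrt{\pi(x^i)/\pi(x)},
\]
which is reversible with respect to $\pi$. Fix $x$ and abbreviate $c_i=c_i(x)$. Then $c_i(x^i)=1/c_i$, and for $i\ne j$ the quantities
\[
m_{ij}=c_i\,c_j(x^i)=\sqrt{\pi(x^{ij})/\pi(x)},\qquad w_{ij}=m_{ij}-c_ic_j
\]
are symmetric in $i$ and $j$. We denote the positive and negative parts of $w_{ij}$ by $w_{ij}^\pm\ge0$.

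\begin{lemma}\label{lem:Ki}
We have $\Kl(x,x^i)=\KO(x,x^i)=K_i$, where
\[
K_i=K_i(x):=c_i+\frac1{c_i}-\sum_{j\ne i}\big|c_j(x^i)-c_j\big| .
\]
\end{lemma}

\begin{proof}
Let $g\in\cF_x$ with $g(x^i)-g(x)=1$. For $j\ne i$ put $u_j=g(x^{ij})-g(x^i)$ and $v_j=g(x^j)-g(x)$. Then
\[
Lg(x)-Lg(x^i)=c_i+\frac1{c_i}-\sum_{j\ne i}\big(c_j(x^i)u_j-c_jv_j\big).
\]
The definition of $\cF_x$ gives $|v_j|\le1$ and $u_j-v_j=g(x^{ij})-g(x^j)-1\le0$. Thus the $j$-th summand is at most $(c_j(x^i)-c_j)v_j\le|c_j(x^i)-c_j|$. Equality holds for a sum of functions of one spin with $u_j=v_j=\operatorname{sign}(c_j(x^i)-c_j)$, and this function is $1$-Lipschitz.
\end{proof}

For $f\in\R^X$ and $t,s\in\R$ we set
\begin{gather*}
t_i=f(x^i)-f(x),\qquad D_{ij}=f(x^{ij})-f(x^i)-f(x^j)+f(x),\qquad\xi_i=2\sinh(t_i/2),\\
R_+(t,s)=(t-s)(e^t-e^s),\qquad R_-(t,s)=(t+s-2)(e^t+e^s)+4 .
\end{gather*}
Note that $\xi_i^2=\U(t_i)+\U(-t_i)$.

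\begin{theorem}\label{thm:Boch}
For every $f\in\R^X$,
\begin{equation}\label{Boch}
\begin{split}
2\PPU(f)(x)={}&\sum_{i\ne j}m_{ij}e^{t_i}\U(D_{ij})+\sum_ic_iK_i\,\omega(t_i)\\
&+\sum_i\xi_i^2+\sum_{i<j}\big(w_{ij}^+R_+(t_i,t_j)+w_{ij}^-R_-(t_i,t_j)\big).
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
By definition, $2\PPU(f)(x)=\sum_{i,j}A_{ij}$ with
\begin{align*}
A_{ij}={}&c_j\Big(c_i(x^j)\,\U\big(f(x^{ji})-f(x^j)\big)-c_i\U(t_i)\Big)\\
&-c_i\U'(t_i)\Big(c_j(x^i)\big(f(x^{ij})-f(x^i)\big)-c_jt_j\Big).
\end{align*}
For $i=j$ we use $x^{ii}=x$ and $t\U'(t)=\omega(t)+\U(t)$ to get
\[
A_{ii}=\U(-t_i)-c_i^2\U(t_i)+(1+c_i^2)\,t_i\U'(t_i)=\xi_i^2+(1+c_i^2)\,\omega(t_i).
\]
For $i\ne j$, the identity $\U(t+D)-\U(t)-\U'(t)D=e^t\U(D)$ gives
\begin{align*}
A_{ij}&=m_{ij}\U(t_i+D_{ij})-c_ic_j\U(t_i)-\U'(t_i)\big(m_{ij}(t_j+D_{ij})-c_ic_jt_j\big)\\
&=m_{ij}e^{t_i}\U(D_{ij})+w_{ij}\big(\U(t_i)-\U'(t_i)t_j\big).
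\end{align*}
The last terms of $A_{ij}$ and $A_{ji}$ add up to $w_{ij}R(t_i,t_j)$, where
\[
R(t,s)=\U(t)+\U(s)-\U'(t)s-\U'(s)t .
\]
Expanding the exponentials shows that $\pm R(t,s)=R_\pm(t,s)-\omega(t)-\omega(s)$. Therefore
\[
w_{ij}R(t_i,t_j)=w_{ij}^+R_+(t_i,t_j)+w_{ij}^-R_-(t_i,t_j)-|w_{ij}|\big(\omega(t_i)+\omega(t_j)\big).
\]
After summation, the coefficient of $\omega(t_i)$ is $1+c_i^2-\sum_{j\ne i}|w_{ij}|=c_iK_i$.
\end{proof}

When $K_i\ge0$, only the terms $R_-$ in \eqref{Boch} can be negative. They are controlled by a quadratic form in the variables $\xi_i$, so the nonlinear inequality follows from an eigenvalue bound.

\begin{corollary}\label{cor:crit}
The Glauber dynamics satisfies $CD_\U(\kappa,\infty)$ for some $\kappa\in\R$ if and only if $K_i(x)\ge0$ for all $i$ and $x$. Suppose that this is the case, and that for some $\lambda\le1$ and all $x$
\begin{equation}\label{quad}
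\frac12\sum_{i<j}w_{ij}^-\,(\zeta_i-\zeta_j)^2\le\lambda\sum_i\zeta_i^2,\qquad\zeta\in\R^n .
\end{equation}
Then $CD_\U\big(\frac{1-\lambda}{2c^*},\infty\big)$ holds, where $c^*=\max_{i,x}c_i(x)$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{thm:dich} and Lemma \ref{lem:Ki}. For the second one we use that $\U$, $\omega$ and $R_+$ are nonnegative. Then \eqref{Boch}, Lemma \ref{lem:A2} and \eqref{quad} give
\[
2\PPU(f)(x)\ge(1-\lambda)\sum_i\xi_i^2\ge(1-\lambda)\sum_i\U(t_i)\ge\frac{1-\lambda}{c^*}\,\PU(f)(x).\qedhere
\]
\end{proof}

We apply this to the Curie-Weiss model, in which $\pi(x)$ is proportional to $\exp\big(\frac\beta n\sum_{i<j}x_ix_j\big)$ with $\beta\ge0$. Its critical inverse temperature is $\beta=1$. Let $\kappa_n(\beta)$ be the supremum of all $\kappa$ for which $CD_\U(\kappa,\infty)$ holds, with $\sup\emptyset=-\infty$.

\begin{theorem}\label{thm:CW}
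Let $\beta_n=\frac n2(e^{2\beta/n}-1)$, so that $\beta_n\to\beta$ as $n\to\infty$.
\begin{itemize}
\item[(i)] If $\beta_n\le1$, then $\kappa_n(\beta)\ge(1-\beta_n)/(2e)$.
\item[(ii)] If $\beta<1$, then
\[
\frac{1-\beta}{2e}\le\liminf_{n\to\infty}\kappa_n(\beta)\le\limsup_{n\to\infty}\kappa_n(\beta)\le2(1-\beta).
\]
\item[(iii)] If $\beta>1$, then $\kappa_n(\beta)=-\infty$ for all sufficiently large $n$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $q=e^{2\beta/n}-1$ and fix $x$ and $i$. Let $a$ and $b$ be the numbers of indices $j\ne i$ with $x_j=x_i$ and $x_j\neq x_i$, respectively, and let $\varphi=\beta(a-b)/n$. Then $c_i=e^{-\varphi}$, and $c_j(x^i)=c_j\exp(2\beta x_ix_j/n)$ for $j\ne i$. If $x_j=x_i$, we have $c_j=c_i$ and $w_{ij}=qc_i^2$. If $x_j\ne x_i$, we have $c_ic_j=e^{2\beta/n}$ and $w_{ij}=-q$. Since $a+b=n-1$, it follows that
\begin{equation}\label{KCW}
K_i=2\cosh\varphi-q\big(ae^{-\varphi}+be^{\varphi}\big)=\big(2-(n-1)q\big)\cosh\varphi+q(a-b)\sinh\varphi .
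\end{equation}

(i) The last term in \eqref{KCW} is nonnegative, and $(n-1)q\le2\beta_n\le2$. So $K_i\ge0$. Since $w_{ij}^-\le q$ and $\sum_{i<j}(\zeta_i-\zeta_j)^2\le n\sum_i\zeta_i^2$, condition \eqref{quad} holds with $\lambda=\beta_n$. Finally $c^*\le e^\beta\le e$, because $\beta\le\beta_n$. Now Corollary \ref{cor:crit} applies.

For the other claims choose $x$ with $|\sum_jx_j|\le1$. Then $|a-b|\le2$ for every $i$. By \eqref{KCW} we have $c_i\to1$ and $K_i\to2(1-\beta)$ as $n\to\infty$, uniformly in $i$. Together with Corollary \ref{cor:crit} this proves (iii).

The lower bound in (ii) follows from (i). For the upper bound take $f(z)=-\frac\tau2\sum_jz_j$ with $\tau>0$. Then $D_{ij}=0$, $t_i=\tau x_i$ and $\xi_i^2=\xi^2:=2(\cosh\tau-1)$. Pairs of equal spins contribute nothing to the last sum in \eqref{Boch}. Each of the $n^2/4+O(1)$ pairs of opposite spins contributes $qR_-(\tau,-\tau)=-2q\xi^2$. Hence
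\[
\frac2n\,\PPU(f)(x)\to(1-\beta)\big(\omega(\tau)+\omega(-\tau)+\xi^2\big),\qquad\frac2n\,\PU(f)(x)\to\xi^2 .
\]
The quotient of the two limits tends to $2(1-\beta)$ as $\tau\to0$.
\end{proof}

By \cite[Theorem 3.4]{WZ}, it follows that for every $\beta<1$ and large $n$ the entropy is convex along the Curie-Weiss dynamics, and that the Fisher information decays exponentially at a rate independent of $n$.

\section{Examples}\label{sec:ex}

\begin{example}[\textit{Edges without short cycles}]\label{ex:girth}
Suppose that the edge $x\sim y$ lies in no cycle of length three or four. Every $g\in\cF_x$ with $g(x)=0$ and $g(y)=1$ is at least $-1$ at the other neighbours of $x$ and at most $2$ at the other neighbours of $y$. The function which takes these extreme values, and vanishes at all remaining points, belongs to $\cF_x$. Hence
\begin{equation}\label{girth}
\Kl(x,y)=2\big(k(x,y)+k(y,x)\big)-M_1(x)-M_1(y).
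\end{equation}
Negativity of this expression is the obstruction found in \cite[Example 5.14]{WZ}. By Theorem \ref{thm:dich}(ii) it is the only obstruction for chains of bounded geometry and girth at least five.

For the unweighted Petersen graph, \eqref{girth} gives $\Kl=-2$. On the other hand, this graph has diameter two. Pairing the two other neighbours of $x$ with those of $y$ therefore shows that $\KO\ge0$. So $\Kl$ cannot be replaced by $\KO$ in Theorem \ref{thm:dich}(ii).
\end{example}

\begin{example}[\textit{The logarithm is necessary}]
Let $X=\{0,1,2\}$ be a path with $k(0,1)=e^{-2\tau}$, $\tau>0$, and $k(1,0)=k(1,2)=k(2,1)=1$. Then \eqref{BG} holds with $M=2$ and $k_0=e^{-2\tau}$. By \eqref{girth}, the local curvatures of the two edges are $e^{-2\tau}$ and $1$. Take $f(0)=-3\tau$, $f(1)=0$ and $f(2)=\tau$. Then $Lf(2)-Lf(1)=\tau$, and $\PU(f)=O(e^\tau)$ at all three points. As $\tau\to\infty$, \eqref{Psi2} gives
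\[
2\PPU(f)(1)=-\tau e^\tau+O(e^\tau),\qquad\PU(f)(1)=e^\tau+O(\tau).
\]
The optimal curvature constant is thus at most $-\frac14\log(1/k_0)+O(1)$. Since it scales linearly with the rates, the order $M\log(M/k_0)$ in Theorem \ref{thm:dich}(ii) is sharp.
\end{example}

\begin{example}[\textit{Ising models at high temperature}]
Let $\pi(x)$ be proportional to $\exp\big(\sum_{i<j}J_{ij}x_ix_j\big)$, where $J$ is symmetric with entries of arbitrary sign and $\sum_{j\ne i}|J_{ij}|\le\frac14$ for all $i$. Then $c^*\le e^{1/4}$. The mean value theorem gives $|c_j(x^i)-c_j|\le2e^{1/4}|J_{ij}|$, and so
\[
\sum_{j\ne i}|w_{ij}|\le\tfrac12\sqrt e<1 .
\]
Consequently $K_i\ge0$. Moreover, \eqref{quad} holds with $\lambda=\frac12\sqrt e$, because $\frac12(\zeta_i-\zeta_j)^2\le\zeta_i^2+\zeta_j^2$. Corollary \ref{cor:crit} yields $CD_\U(\frac1{15},\infty)$, for any number of spins and any interaction graph.
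\end{example}

\appendix
\section{Elementary inequalities}

\begin{lemma}\label{lem:A1}
Let $s,t\in\R$.
\begin{itemize}
\item[(i)] If $t\le1$, then $|\U'(t)|\le2$, $\U'(t)^2\le6\U(t)$ and $\omega(t)\le6\U(t)$.
\item[(ii)] $|t|\le\U(t)+\sqrt{6\U(t)}$.
\item[(iii)] If $t\le1$, then $\U(s)-\U'(t)s\ge\frac12\U(s^+)-6\U(t)$.
\item[(iv)] If $t\ge1$, then $e^t\le4\U(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first bound is clear. The functions $6\U-(\U')^2$ and $6\U-\omega$ vanish at zero, and their derivatives are $(e^t-1)(6-2e^t)$ and $6(e^t-1)-te^t$. On $(-\infty,1]$ both derivatives have the sign of $t$. For the second one, use $e^t-1\ge t$ and $e^t<6$ if $0\le t\le1$, and $te^t\ge e^t-1$ if $t<0$.

(ii) If $t\ge0$, then $t^2\le2\U(t)$. If $t<0$, then $|t|=\U(t)+|\U'(t)|$, and (i) applies.

(iii) For $s\ge0$ we have $\frac12\U(s)\ge\frac14s^2\ge\U'(t)s-\U'(t)^2$. For $s<0$, convexity of $\U$ gives $\U(s)-\U'(t)s\ge-\omega(t)$. In both cases we conclude by (i).

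(iv) For $t\ge1$ we have $(1+t)e^{-t}\le2/e<\frac34$.
\end{proof}

\begin{lemma}\label{lem:A2}
For all $t,s\in\R$,
\[
R_-(t,s)\ge-\tfrac12\big(2\sinh(t/2)-2\sinh(s/2)\big)^2 .
\]
\end{lemma}

\begin{proof}
With $\sigma=(t+s)/2$ and $\tau=(t-s)/2$ we have
\[
R_-(t,s)=4\big(\omega(\sigma)-1\big)\cosh\tau+4\ge-4(\cosh\tau-1)=-8\sinh^2(\tau/2).
\]
The right-hand side of the assertion equals $-8\cosh^2(\sigma/2)\sinh^2(\tau/2)$, which is not larger.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCH} S.~Bai, H.~Cheng, B.~Hua, \emph{Bounded-degree graphs with nonnegative Ollivier-Ricci curvature have polynomial volume growth}, arXiv:2612.08697.

\bibitem{BaEm} D.~Bakry, M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math.\ 1123, Springer, 1985.

\bibitem{BGL} D.~Bakry, I.~Gentil, M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

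\bibitem{BaBo} R.~Bauerschmidt, T.~Bodineau, \emph{A very simple proof of the LSI for high temperature spin systems}, J.\ Funct.\ Anal.\ 276 (2019).

\bibitem{BrBr} C.~Brena, E.~Bru\`e, \emph{Ollivier-Ricci curvature on groups of polynomial growth}, arXiv:2608.14232.

\bibitem{BHM} C.~Brena, T.~Hutchcroft, F.~M\"unch, \emph{Transitive graphs of non-negative Ollivier-Ricci curvature have polynomial growth}, arXiv:2512.03968.

\bibitem{CCZ} Z.~Chen, Z.~Chen, X.~Zhang, \emph{Discrete isoperimetric inequalities via curvature}, arXiv:2609.24687.

\bibitem{Con} G.~Conforti, \emph{A probabilistic approach to convex $(\phi)$-entropy decay for Markov chains}, arXiv:2004.10850.

\bibitem{CKKLP} D.~Cushing, S.~Kamtue, R.~Kangaslampi, S.~Liu, N.~Peyerimhoff, \emph{Curvatures, graph products and Ricci flatness}, arXiv:1909.11565.

\bibitem{DKZ} D.~Dier, M.~Kassmann, R.~Zacher, \emph{Discrete versions of the Li-Yau gradient estimate}, Ann.\ Sc.\ Norm.\ Super.\ Pisa Cl.\ Sci.\ 22 (2021).

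\bibitem{DLZ} Y.~Ding, S.~Liu, C.~Zhou, \emph{A short proof of polynomial growth under nonnegative Ollivier-Ricci curvature}, arXiv:2612.15157.

\bibitem{EFS} M.~Erbar, M.~Fathi, A.~Schlichting, \emph{Entropic curvature and convergence to equilibrium for mean-field dynamics on discrete spaces}, arXiv:1908.03397.

\bibitem{EHMT} M.~Erbar, C.~Henderson, G.~Menz, P.~Tetali, \emph{Ricci curvature bounds for weakly interacting Markov chains}, arXiv:1602.05414.

\bibitem{EKS} M.~Erbar, K.~Kuwada, K.-T.~Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent.\ Math.\ 201 (2015).

\bibitem{EM} M.~Erbar, J.~Maas, \emph{Ricci curvature of finite Markov chains via convexity of the entropy}, Arch.\ Ration.\ Mech.\ Anal.\ 206 (2012).

\bibitem{GLR} I.~Gentil, C.~L\'eonard, L.~Ripani, \emph{About the analogy between optimal transport and minimal entropy}, arXiv:1510.08230.

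\bibitem{GHH} Q.~Guo, X.~Huang, Y.~C.~Huang, \emph{Nonnegative Bakry-\'Emery curvature on bounded-degree graphs implies volume doubling and Poincar\'e inequalities}, arXiv:2607.15522.

\bibitem{KLMP} S.~Kamtue, S.~Liu, F.~M\"unch, N.~Peyerimhoff, \emph{Entropic curvature not comparable to other curvatures -- or is it?}, arXiv:2404.04581.

\bibitem{Kra} R.~C.~Kraaij, \emph{A large deviation perspective on exponential decay of entropy and lower bounds on the Ricci-curvature}, arXiv:1609.09637.

\bibitem{Kuw} K.~Kuwada, \emph{Duality on gradient estimates and Wasserstein controls}, J.\ Funct.\ Anal.\ 258 (2010).

\bibitem{Leo} C.~L\'eonard, \emph{Lazy random walks and optimal transport on graphs}, arXiv:1308.0226.

\bibitem{Mn} F.~M\"unch, \emph{Li-Yau inequality on finite graphs via non-linear curvature dimension conditions}, J.\ Math.\ Pures Appl.\ 120 (2018).

\bibitem{MW} F.~M\"unch, R.~K.~Wojciechowski, \emph{Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds}, Adv.\ Math.\ 356 (2019).

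\bibitem{Oll} Y.~Ollivier, \emph{Ricci curvature of Markov chains on metric spaces}, J.\ Funct.\ Anal.\ 256 (2009).

\bibitem{Ped} F.~Pedrotti, \emph{Contractive coupling rates and curvature lower bounds for Markov chains}, arXiv:2308.00516.

\bibitem{vRS} M.-K.~von Renesse, K.-T.~Sturm, \emph{Transport inequalities, gradient estimates, entropy, and Ricci curvature}, Comm.\ Pure Appl.\ Math.\ 58 (2005).

\bibitem{Sam} P.-M.~Samson, \emph{Entropic curvature on graphs along Schr\"odinger bridges at zero temperature}, arXiv:2003.05179.

\bibitem{WZ} F.~Weber, R.~Zacher, \emph{The entropy method under curvature-dimension conditions in the spirit of Bakry-\'Emery in the discrete setting of Markov chains}, arXiv:2007.01264.

\end{thebibliography}

\end{document}
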